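\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\KH}{\mathcal K(\mathcal H)}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Sc}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
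\allowdisplaybreaks[1]
\title{Images of multilinear polynomials on operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a nonzero multilinear polynomial in $m$ noncommuting variables, and let $\I_1,\dots,\I_m$ be ideals of compact operators with product $\I$. If $f$ is not a sum of commutators, we prove that $f(\I_1,\dots,\I_m)=\I$. If $f$ is a sum of commutators but not a single commutator, and the ideals are quasi-Banach, we prove that the image is the whole commutator space $[\I,\BH]$. Together with the known results for $[x_1,x_2]$, this solves the Pearcy--Topping problem for all multilinear polynomials: every such $f$ is surjective on the compact operators, and it maps Schatten classes onto their product $\Sc_r$ exactly when $r$ exceeds an explicit threshold $r_f\in\{0,1,2\}$. It also shows that single commutators are the only exceptions to the L'vov--Kaplansky property on quasi-Banach ideals.
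\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The symbols $\BH$, $\KH$ and $\Sc_p$ ($0<p<\infty$) stand for the bounded operators, the compact operators and the Schatten classes on a separable complex Hilbert space $\HH$ of infinite dimension. For two-sided ideals $\I,\J$ of $\BH$, the \emph{commutator space} $[\I,\J]$ is the linear span of the operators $[A,B]=AB-BA$ with $A\in\I$ and $B\in\J$.

Pearcy and Topping \cite{PT} showed in 1971 that
\begin{equation}\label{eq:PT}
[\KH,\KH]=\KH,\qquad [\Sc_{2r},\Sc_{2r}]=\Sc_r\quad(r>1),
\end{equation}
and they asked when a sum of commutators can be replaced by one commutator. The theory of sums was developed by Weiss \cite{Weiss} and Kalton \cite{Kalton}, among others. In 2004, Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} described the commutator spaces of arbitrary ideals and proved that
\begin{equation}\label{eq:DFWW}
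[\I,\J]=[\I\J,\BH].
\end{equation}

Single commutators took much longer. Anderson \cite{Anderson} wrote a rank-one projection as a commutator of compact operators in 1977. The present state of the problem is given by the following theorems, in which $p,q\in(0,\infty)$ and $r^{-1}=p^{-1}+q^{-1}$.
\begin{enumerate}
\item[(A)] (L.~G.~Brown \cite{Brown}, 1994.) If $r\le2$, $A\in\Sc_p$, $B\in\Sc_q$ and $[A,B]$ has finite rank, then $[A,B]$ has trace zero.
\item[(B)] (Liu \cite{Liu}, 2026.) Each compact operator equals $[A,B]$ for some compact $A,B$.
\item[(C)] (Liu and Yang \cite{LY}, 2026.) If $r>2$, each operator in $\Sc_r$ equals $[A,B]$ for some $A\in\Sc_p$ and $B\in\Sc_q$.
\end{enumerate}
The proof of (B) uses the dimension-free commutator bound for matrices of Shen, Wang and Zhi \cite{SWZ}; see also Tran \cite{Tran}.

The commutator is the first interesting example of a \emph{multilinear polynomial}
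\[
f=\sum_{\sigma\in\mathfrak S_m}c_\sigma\,x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(m)},\qquad c_\sigma\in\CC .
\]
For matrices, the question whether a sum of values of $f$ is again a value is the L'vov--Kaplansky conjecture, which predicts that $f(M_n(\CC))$ is a vector space. Kanel-Belov, Malev and Rowen \cite{KMR} proved it for $n=2$, and Vitas \cite{V3} has recently proved it when $n$ is large compared with the degree. In infinite dimensions, Vitas showed that a nonzero $f$ is surjective on every unital algebra with a surjective inner derivation \cite{V1}, and that its image on the finitary matrices contains all those of trace zero \cite{V2}. Bre\v sar and Klep \cite{BK} proved that the values of $f$ on $\KH$ span $\KH$. None of these results determines the values themselves on $\KH$ or on a Schatten class. The two lines of work thus lead to the same question.

\vskip 2mm
{\bf Question.} Given a multilinear polynomial $f$ and operator ideals $\I_1,\dots,\I_m$, what is the set
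\[
f(\I_1,\dots,\I_m)=\{f(X_1,\dots,X_m):X_j\in\I_j\}\,?
\]
\vskip 2mm

\subsection{Main result}
Recall that $f$ is a \emph{sum of commutators} in the free algebra if and only if its coefficients add up to zero over each class of words that differ by a cyclic rotation. We call $f$ a \emph{single commutator} if $f=[g,h]$, where $g$ and $h$ are multilinear in complementary nonempty sets of variables. From now on, an \emph{ideal} is a two-sided ideal of $\BH$ other than $0$ and $\BH$.

\begin{theorem}\label{thm:main}
Let $f\ne0$ be a multilinear polynomial of degree $m$, let $\I_1,\dots,\I_m$ be ideals, and put $\I=\I_1\cdots\I_m$.
\begin{enumerate}
\item If $f$ is not a sum of commutators, then $f(\I_1,\dots,\I_m)=\I$.
\item If $f$ is a sum of commutators but not a single commutator, and the $\I_j$ are quasi-Banach ideals, then $f(\I_1,\dots,\I_m)=[\I,\BH]$.
\end{enumerate}
\end{theorem}

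Part (2) holds more generally for the doubling ideals of Definition~\ref{def:doubling}. The proof of Theorem~\ref{thm:main} is independent of (A)--(C). Those results take care of the one remaining type of polynomial, and we obtain the following trichotomy.

\begin{theorem}\label{thm:schatten}
Let $f\neq0$ be a multilinear polynomial of degree $m$. Then every compact operator is a value of $f$ at compact operators. If $p_1,\dots,p_m\in(0,\infty)$ and $r^{-1}=\sum_jp_j^{-1}$, then
\[
f(\Sc_{p_1},\dots,\Sc_{p_m})=\Sc_r\quad\Longleftrightarrow\quad r>r_f,
\]
where
\[
r_f=\begin{cases}
0,&\text{if $f$ is not a sum of commutators},\\
1,&\text{if $f$ is a sum of commutators but not a single commutator},\\
2,&\text{if $f$ is a single commutator}.
\end{cases}
\]
\end{theorem}

Brown's obstruction is therefore peculiar to single commutators. For example, the Lie polynomial $[[x_1,x_2],x_3]+t\,[[x_2,x_3],x_1]$ has threshold $2$ for $t=0,1$, and threshold $1$ for every other $t\in\CC$. We also obtain a complete answer to the L'vov--Kaplansky question in the following form.

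\begin{corollary}\label{cor:LK}
Let $f\ne0$ be multilinear. The set $f(\J,\dots,\J)$ is a vector space for every quasi-Banach ideal $\J$ if and only if $f$ is not a single commutator.
\end{corollary}

\subsection{The method}
A similarity in the spirit of \cite[Section 3]{LY} brings a given $T\in\I$ to the form
\begin{equation}\label{eq:form}
\begin{pmatrix}T_1\otimes E&T_{12}\\T_{21}&T_2\otimes E\end{pmatrix},
\end{equation}
where $E$ is a rank-one projection on a finite-dimensional space of our choice. On that space we use unitaries $\gamma_1,\dots,\gamma_m$ which commute up to roots of unity. The roots are chosen so that different cyclic classes of words cannot cancel. If $f$ is not a sum of commutators, then $E$ is a value of $f(\,\cdot\,,\gamma_2,\dots,\gamma_m)$, and Theorem~\ref{thm:main}(1) follows by solving one linear equation in each block.

If $f$ is a sum of commutators, the equations in the diagonal blocks are obstructed, and trace has to be moved between blocks on which the variables have different sizes. The key algebraic fact, Proposition~\ref{prop:flux}, is that this can be done unless $f$ is a single commutator. We use it to construct a tuple $X^\varepsilon$ with $f(X^\varepsilon)=0$ at which the derivative of $f$ acts on the obstructed blocks as the divergence operator of an infinite graph. Quantum expanders placed on the edges make this derivative surjective between suitable weighted spaces. The nonlinear open mapping theorem then gives the diagonal entries of \eqref{eq:form}, and a Neumann series gives the other two.

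For the commutator of two matrices, solutions with surjective derivative are the regular pairs of \cite{LY}. The use of quantum expanders to bound the right inverse is due to Tran \cite{Tran}. Roots of unity also figure in \cite{V3}, but we use no result of that paper.

\section{Preliminaries}\label{sec:prelim}

The case $m=1$ is trivial, so we assume $m\ge2$ and put $[m]=\{1,\dots,m\}$. Vectors in $\CC^m$ are multiplied and divided coordinatewise, $\one=(1,\dots,1)$, and $a^S=\prod_{j\in S}a_j$ for $S\subset[m]$. We write $u\otimes v^*$ for the operator $h\mapsto\langle h,v\rangle u$. The constant implied by $\lesssim$ never depends on the block under consideration.

\subsection{Operator ideals}
Membership in an ideal depends only on the singular values $s_k(T)$, so it makes sense for operators between any separable Hilbert spaces. Let $\Sigma(\J)$ be the set of nonincreasing sequences $\mu\ge0$ with $\diag\mu\in\J$. It is closed under sums, under passing to smaller nonincreasing sequences, and under repeating each term a fixed number of times. If $T\in\I=\I_1\cdots\I_m$, the singular value inequalities for sums and products give $\mu_j\in\Sigma(\I_j)$ with
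\begin{equation}\label{eq:mu}
s_k(T)\le\mu_1(k)\cdots\mu_m(k)\qquad(k\ge1).
\end{equation}
The set $f(\I_1,\dots,\I_m)$ is invariant under similarities and under multiplication by scalars.

\begin{definition}\label{def:doubling}
An ideal $\J$ is \emph{doubling} if each member of $\Sigma(\J)$ is dominated by a strictly positive $\mu\in\Sigma(\J)$ with $\inf_k\mu(2k)/\mu(k)>0$.
\end{definition}

A \emph{quasi-Banach ideal} is an ideal which is complete in a quasi-norm satisfying $\|AXB\|_\J\le\|A\|\|X\|_\J\|B\|$. Every such ideal is doubling. Indeed, let $0\ne\nu\in\Sigma(\J)$ and $\nu_l(k)=\nu(\lceil k/2^l\rceil)$. The quasi-norms of $\diag\nu_l$ grow at most geometrically. Hence $\mu=\sum_{l\ge0}\delta^l\nu_l$ lies in $\Sigma(\J)$ for small $\delta>0$, and $\mu(2k)\ge\delta\mu(k)$.

\subsection{Block tridiagonal forms}
We need a weighted version of the familiar staircase form; see \cite{BPW} for its history.

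\begin{lemma}\label{lem:stair}
Suppose that $\I=\I_1\cdots\I_m$ contains an operator of infinite rank. Let $\mathcal F\subset\BH$ be finite and let $M\ge2$ be an integer. There are an orthogonal decomposition $\HH=\bigoplus_{n\ge0}\HH_n$ with finite dimensions $1\le N_0\le N_1\le\cdots$, and vectors $t_n=(t_{n,1},\dots,t_{n,m})\in(M^{\mathbb Z})^m$, such that the following hold with $\tau_n=t_n^{[m]}$.
\begin{enumerate}
\item Each $t_{n,j}$ is nonincreasing in $n$, and $\Delta_j=\bigoplus_nt_{n,j}I_{\HH_n}\in\I_j$.
\item The blocks of each $A\in\mathcal F$ satisfy $A_{nk}=0$ for $|n-k|>1$. If also $A\in\I$, then $\|A_{nk}\|\le\tau_{\max(n,k)}$.
\item If the $\I_j$ are doubling, then $M\le\tau_n/\tau_{n+1}\le\rho$ for some constant $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathcal F\cap\I$ contains an operator of infinite rank. Apply \eqref{eq:mu} to the direct sum of the members of $\mathcal F\cap\I$. The resulting $\mu_j$ are strictly positive. In case (3), enlarge them as in Definition~\ref{def:doubling}.

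Let $d=4|\mathcal F|+2$, and let $(h_n)_{n\ge0}$ be an orthonormal basis. Inductively choose subspaces $\mathcal G_n$ of dimension $d^n$ such that $\mathcal G_{n+1}$ contains $h_n$, $\mathcal G_n$, the spaces $A\mathcal G_n$ and $A^*\mathcal G_n$ for $A\in\mathcal F$, and the first $d^n$ left and right singular vectors of each $A\in\mathcal F\cap\I$. Put $\mathcal G_{-1}=0$ and $\HH_n=\mathcal G_n\ominus\mathcal G_{n-1}$. Each $A\in\mathcal F$ is then block tridiagonal.

Let $t_{n,j}$ be the least power of $M$ which is at least $\mu_j(d^{\max(n-2,0)})$. For $A\in\mathcal F\cap\I$, both $A$ and $A^*$ have norm at most $\tau_n$ on $\mathcal G_{n-1}^\perp$. Also $s_k(\Delta_j)\le M\mu_j(\lceil k/d^2\rceil)$. This proves (1) and (2).

In case (3), the ratios $\tau_n/\tau_{n+1}$ are bounded. Merge each maximal run of consecutive summands on which $t_n$ is constant. The runs are finite because $t_n\to0$. Merging preserves all the previous properties, and afterwards $\tau_n/\tau_{n+1}\ge M$.
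\end{proof}

By the Schur test applied to $\Delta_j^{-1}Y$,
\begin{equation}\label{eq:member}
\|Y_{nk}\|\lesssim2^{-|n-k|}t_{n,j}\quad\Longrightarrow\quad Y\in\I_j .
\end{equation}

\subsection{Quantum expanders}
The next lemma is the dual form of an inequality of Tran \cite{Tran}. We include the short proof, which is the one given there.

\begin{lemma}\label{lem:expander}
There is an absolute constant $C_0$ such that, for every $N$, there are unitaries $U_1,U_2\in M_N(\CC)$ with the following property. Each trace-zero $H\in M_N(\CC)$ can be written as
\[
H=\sum_{k=1}^2(U_kY_kU_k^*-Y_k),\qquad\|Y_k\|\le C_0\|H\|.
\]
\end{lemma}

\begin{proof}
Hastings' theorem \cite{Hastings} provides, for all large $N$, unitaries such that
\[
\|W-N^{-1}(\tr W)I\|_2^2\lesssim\sum_{k=1}^2\|[U_k,W]\|_2^2\qquad(W\in M_N(\CC)),
\]
with an absolute constant. For the finitely many other $N$, take any irreducible pair. Ricard \cite{Ricard} proved that $\phi(t)=\operatorname{sgn}(t)|t|^{1/2}$ satisfies $\|\phi(A)-\phi(B)\|_2^2\lesssim\|A-B\|_1$ for self-adjoint matrices, again with an absolute constant.

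Let $A$ be self-adjoint, with $0$ a median of its eigenvalues, and let $W=\phi(A)$ and $w=N^{-1}\tr W$. At least half of the eigenvalues of $W$ are at distance at least $|w|$ from $w$. Hence
\[
\|A\|_1=\|W\|_2^2\le3\|W-wI\|_2^2\lesssim\sum_k\|[U_k,A]\|_1 .
\]
Treating real and imaginary parts separately, we get $\inf_{c\in\CC}\|A-cI\|_1\lesssim\sum_k\|[U_k,A]\|_1$ for all matrices $A$. The lemma follows by duality.
\end{proof}

\subsection{Two null summands}
The following lemma is a two-sided variant of \cite[Proposition 3.2 and Lemma 3.4]{LY}, and it uses the same kind of rank-one shears.

\begin{lemma}\label{lem:prep}
Let $\I$ be an ideal, let $T\in\I$, and let $E$ be a rank-one orthogonal projection on a finite-dimensional space $\W$. Then $T$ is similar to an operator of the form \eqref{eq:form} on $(\HH\otimes\W)\oplus(\HH\otimes\W)$. If $T\in[\I,\BH]$, we can arrange that $T_1,T_2\in[\I,\BH]$.
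\end{lemma}

\begin{proof}
If $\ker D\cap\ker D^*$ is infinite-dimensional, then $D$, $D\oplus0$ and $D\otimes E$ are unitarily equivalent. This settles the case of finite rank, with $T_1=T$ and all other entries zero. Assume that $T$ has infinite rank, and put $\epsilon_k=2^{-k}s_k(T)$.

We choose orthonormal pairs $(u_k,v_k)$ and set
\[
\mathcal M_k=\operatorname{span}\{u_k,v_k,Tu_k,Tv_k,T^*u_k,T^*v_k\}.
\]
Since $T$ is not scalar, we can start with $\langle Tu_1,v_1\rangle\ne0$. For $k\ge2$, take a finite-dimensional space $\mathcal N$ which contains $\mathcal M_l+T\mathcal M_l+T^*\mathcal M_l$ for all $l<k$ and satisfies $\|T|_{\mathcal N^\perp}\|\le\epsilon_k$. We choose $u_k,v_k$ in $(\mathcal N+T\mathcal N+T^*\mathcal N)^\perp$, so that $\mathcal M_k\perp\mathcal N$, subject to
\begin{equation}\label{eq:uv}
|\langle Tv_k,v_k\rangle|\le3|\langle Tu_k,v_k\rangle|.
\end{equation}
To do this, take any unit vector $x$ in that complement. If $\langle Tx,x\rangle=0$, let $v_k=x$. Otherwise compactness gives a unit vector $y$ in the complement, orthogonal to $x,Tx,T^*x$, with $|\langle Ty,y\rangle|\le\frac12|\langle Tx,x\rangle|$. Then $v_k=(x+y)/\sqrt2$ and $u_k=(x-y)/\sqrt2$ satisfy \eqref{eq:uv}.

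For a bounded sequence $(b_k)$, let $N=\sum_kb_k\,u_k\otimes v_k^*$. Then $N^2=0$, so $T'=(I-N)T(I+N)$ is similar to $T$. The difference $T'-T$ is a direct sum of operators on the mutually orthogonal spaces $\mathcal M_k$. Therefore $T'\mathcal M_k\perp\mathcal M_l$ for $k\ne l$, and
\[
T'v_k,\ T'^*v_k\in\mathcal M_k,\qquad
\langle T'v_k,v_k\rangle=\langle Tv_k,v_k\rangle+b_k\langle Tu_k,v_k\rangle .
\]
For $k\ge2$, choose $|b_k|\le3$ so that $\langle T'v_k,v_k\rangle=0$. The compression of $T'$ to $\mathcal M_k$ then has norm at most $16\epsilon_k$, and it does not depend on $b_1$.

Let $\mathcal P_k=\CC v_k$ for odd $k$, and $\mathcal P_k=\mathcal M_k\ominus\CC v_k$ for even $k$. The compression of $T'$ to $\mathcal P=\bigoplus_k\mathcal P_k$ is a direct sum $G=\bigoplus_kG_k$. Choose $b_1$ so that $\sum_k\tr G_k=0$. Let $D$ be the compression of $T'$ to $\mathcal P^\perp$. The vectors $v_3,v_5,\dots$ lie in $\ker G\cap\ker G^*$, and the vectors $v_2,v_4,\dots$ lie in $\ker D\cap\ker D^*$. This gives \eqref{eq:form} with $T_1\cong D$ and $T_2\cong G$.

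Finally, choose unit vectors $w_k\in\mathcal P_k$ and put $r_k=\sum_{l\le k}\tr G_l=O(\epsilon_k)$. Then
\[
G=\bigoplus_k\bigl(G_k-(\tr G_k)\,w_k\otimes w_k^*\bigr)
+\Bigl[\sum_kr_k\,w_k\otimes w_{k+1}^*,\ \sum_kw_{k+1}\otimes w_k^*\Bigr].
\]
The blocks of the first term have trace zero, size at most five and norm $O(\epsilon_k)$. By Lemma~\ref{lem:expander}, $G$ belongs to the commutator space of $\I$. So do the off-diagonal corners of $T'$, since they are commutators with a projection. If $T$ belongs to this space, then so does $D\oplus0\cong T_1$.
\end{proof}

\section{A matrix model at roots of unity}\label{sec:model}

We regard each $\sigma\in\mathfrak S_m$ as a word in the letters $1,\dots,m$. Let $L_j(\sigma)$ and $R_j(\sigma)$ be the sets of letters to the left and to the right of $j$; we often omit $\sigma$. For a word $u$ and a tuple $X$, let $X_u$ be the corresponding product. A \emph{class} $C$ is the set of cyclic rotations of a word $\sigma$.

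\subsection{The model}
Introduce parameters $q_{ij}$ for $2\le i<j\le m$. Rotate $\sigma$ so that it begins with $1$, and let $q^\sigma$ be the product of those $q_{ij}$ for which $j$ then precedes $i$. Two words give the same monomial $q^\sigma$ exactly when they lie in the same class. Define
\[
P_j(a,b)=\sum_\sigma c_\sigma q^\sigma a^{L_j}b^{R_j},\qquad
P_j^C(a,b)=\sum_{\sigma\in C}c_\sigma a^{L_j}b^{R_j}\qquad(a,b\in\CC^m).
\]

The algebraic numbers in the finitely generated field $\mathbb F=\mathbb Q(c_\sigma:\sigma\in\mathfrak S_m)$ form a number field. Fix a prime $\ell>4^{m^2}$ which is unramified in it. By Eisenstein's criterion, the cyclotomic polynomials of orders $\ell$ and $\ell^2$ are irreducible over this number field, and hence over $\mathbb F$. Thus $\zeta=e^{2\pi i/\ell^2}$ has degree $\ell$ over $\mathbb K=\mathbb F(\zeta^\ell)$. We give the parameters $q_{ij}$ the values $\zeta,\zeta^4,\zeta^{16},\dots$ in some order. This has the following consequence.
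\begin{itemize}
\item[$(*)$] The monomials of degree at most three in each $q_{ij}$ are linearly independent over $\mathbb K$.
\end{itemize}
In particular, if $a,b\in\mathbb K^m$ and $P_j(a,b)=0$, then $P_j^C(a,b)=0$ for every class $C$.

Consider the twisted group algebra of $\mathbb Z^{m-1}$, with invertible generators $\gamma_2,\dots,\gamma_m$ and relations $\gamma_j\gamma_i=q_{ij}\gamma_i\gamma_j$ for $i<j$. The elements $\gamma_j^\ell$ commute and generate an algebra of Laurent polynomials. Let $\V$ be the module induced from its character $\gamma_j^\ell\mapsto1$. It has the basis $e_g=\gamma_2^{g_2}\cdots\gamma_m^{g_m}\otimes1$, $0\le g_j<\ell$, which we declare orthonormal. Up to a unimodular factor, $\gamma_j$ acts by increasing $g_j$ by one modulo $\ell$, so it is unitary. Put $\gamma_1=(\gamma_2\cdots\gamma_m)^{-1}$. Then $\gamma_\sigma=q^\sigma I$ for every $\sigma$.

Let $Z=\{z\in\CC^m:z_j^\ell=1\text{ for all }j,\ z^{[m]}=1\}$, and define $D_ze_g=\prod_{j\ge2}z_j^{-g_j}e_g$. The unitaries $D_z$ are orthogonal for the trace pairing, and
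\begin{equation}\label{eq:D}
\gamma_jD_z=z_jD_z\gamma_j\quad(j\in[m]),\qquad e_0\otimes e_0^*=\frac1{|Z|}\sum_{z\in Z}D_z .
\end{equation}
Writing each word as $\sigma=ujv$, we obtain the basic formula
\begin{equation}\label{eq:symbol}
\sum_{\sigma=ujv}c_\sigma a^{L_j}b^{R_j}\,\gamma_u(D_z\gamma_j)\gamma_v=P_j(za,b)\,D_z .
\end{equation}
Set $Z_0=\{z\in Z:P_1(z,\one)=0\}$.

\begin{lemma}\label{lem:symbol}
{\rm(1)} If $a,b\in\mathbb K^m$ and $a^{[m]}\ne b^{[m]}$, then $P_j(a,b)\neq0$ for some $j$.

{\rm(2)} If $z\in Z_0$, then $P_j^C(z,\one)=0$ for all $j$ and $C$.

{\rm(3)} If $f$ is a sum of commutators, then $\one\in Z_0$. Otherwise $Z_0$ is empty, and there is $y\in\mathcal B(\V)$ with $f(y,\gamma_2,\dots,\gamma_m)=e_0\otimes e_0^*$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\in C$ begins with $k$ and ends with $j$. In every other word of $C$, the letter $k$ immediately follows $j$. Hence
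\[
a_jP_j^C(a,b)-b_kP_k^C(a,b)=c_\sigma\bigl(a^{[m]}-b^{[m]}\bigr).
\]
Together with $(*)$, this proves (1) and (2). The first assertion of (3) is clear.

Suppose that $\sum_{\sigma\in C}c_\sigma\ne0$ for some $C$, and let $z\in Z$. Then $P_1^C(z,\one)=\varphi(\zeta^\ell)$ for a polynomial $\varphi$ over $\mathbb F$ of degree less than $\ell$, with at most $m$ terms and with $\varphi(1)\ne0$. The minimal polynomial of $\zeta^\ell$ has degree $\ell-1$ and $\ell>m$ terms, so $\varphi(\zeta^\ell)\ne0$. Thus $Z_0$ is empty. By \eqref{eq:D} and \eqref{eq:symbol}, we may take $y=|Z|^{-1}\sum_zP_1(z,\one)^{-1}D_z\gamma_1$.
\end{proof}

\subsection{Separated scales}
For $a,b\in(0,\infty)^m$, put
\[
\Gamma_{a,b}(Y)=\sum_{\sigma=u1v}c_\sigma a^{L_1}b^{R_1}\,\gamma_uY\gamma_v,\qquad
\pi(a,b)=\max\{a^{L_1(\sigma)}b^{R_1(\sigma)}:c_\sigma\ne0\}.
\]
Here $Y$ maps $\HH'\otimes\V$ to $\HH''\otimes\V$ for arbitrary Hilbert spaces $\HH',\HH''$, and the $\gamma_j$ act on the second factor.

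\begin{lemma}\label{lem:sep}
There is an integer $M>2^m$ with the following property. Define $\lambda\in(0,\infty)^m$ by $\lambda_j=M^{2^{-j-2}}$ for $j\ge2$ and $\lambda^{[m]}=1$. If $h\in\{\pm1,\pm2,\pm3\}$ and
\[
a_j/b_j\in\lambda_j^h\cdot M^{\mathbb Z}\cdot[\tfrac12,2]\qquad(2\le j\le m),
\]
then $\Gamma_{a,b}$ is invertible and $\|\Gamma_{a,b}^{-1}\|\le C_f/\pi(a,b)$, where $C_f$ depends only on $f$ and the model.
\end{lemma}

\begin{proof}
Let $S\subset\{2,\dots,m\}$ have complement $S'$ in this set. The $\gamma_j$ commute up to scalars, so the terms with $L_1(\sigma)=S$ add up to $d_Sa^Sb^{S'}W_SYW_S'$, with $W_S,W_S'$ unitary and $d_S\in\CC$. Evaluation at $Y=\gamma_1$ shows that $|d_S|=|\sum_{L_1(\sigma)=S}c_\sigma q^\sigma|$. The words in this sum lie in different classes. By $(*)$, $d_S\ne0$ unless all their coefficients vanish.

For $S_1\ne S_2$, the number $h\log_M(\lambda^{S_1}/\lambda^{S_2})$ has modulus in $[2^{-m-2},3/8]$. Hence any two of the numbers $a^Sb^{S'}$ differ by a factor of at least $2^{-m}M^{2^{-m-2}}$. When $M$ is large, the largest of the numbers $|d_S|a^Sb^{S'}$ is at least twice the sum of the others, and a Neumann series applies.
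\end{proof}

We keep $M$ and $\lambda$ fixed for the rest of the paper.

\subsection{Recognizing a single commutator}
Let $f$ be a sum of commutators. For $z\in Z_0$ and $s\in\CC^m$, define
\[
A_i(s)=P_i(\one,s),\qquad B_j^z(s)=P_j(zs,\one),\qquad
\omega_{ij}^z(s)=\sum_{\sigma:\ i\in L_j}c_\sigma q^\sigma z^{L_j}s^{R_i\cap L_j}.
\]
In particular, $\omega^z_{ii}=0$. These quantities will describe two blocks whose scales have ratio $s$, joined by $x_i$ in one direction and by $x_j$ in the other. For $i\ne j$, the open cyclic arc from $i$ to $j$ depends only on the class of the word. It equals $R_i\cap L_j$ if $i$ precedes $j$, and $L_j\cup R_i$ otherwise. Lemma~\ref{lem:symbol}(2) therefore gives
\begin{equation}\label{eq:opposite}
\sum_{\sigma:\ j\in L_i}c_\sigma q^\sigma z^{L_j}s^{L_j\cup R_i}=-\omega_{ij}^z(s).
\end{equation}

\begin{proposition}\label{prop:flux}
Suppose that $f\neq0$ is a sum of commutators but not a single commutator. There is a nonzero polynomial $\Xi$ such that, whenever $\Xi(s)\ne0$, there are $\alpha\in\CC^m$ and $\beta^z\in\CC^m$ $(z\in Z_0)$ with
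\[
\sum_i\alpha_iA_i(s)=0,\qquad\sum_j\beta_j^zB_j^z(s)=0,\qquad\sum_{i,j}\alpha_i\beta_j^z\,\omega_{ij}^z(s)=1 .
\]
\end{proposition}

\begin{proof}
Fix $z\in Z_0$ and drop the superscript. Regard both $q$ and $s$ as indeterminates. Distinct words contribute distinct monomials to $A_i$, and likewise to $B_j$, so these polynomials are nonzero. They have degree at most one in each variable. By Lemma~\ref{lem:symbol}, they vanish identically in $q$ at $s=\one$. Put $\Omega_{ij}=\omega_{ij}/(A_iB_j)$. We claim that
\begin{equation}\label{eq:minor}
\Omega_{ij}-\Omega_{i1}-\Omega_{1j}\ne0\qquad\text{for some }i,j .
\end{equation}

Assume the claim. The numerator $\omega_{ij}A_1B_1-\omega_{i1}A_1B_j-\omega_{1j}A_iB_1$ has coefficients in $\mathbb K$ and degree at most three in each $q$-variable. By $(*)$, it remains a nonzero polynomial in $s$ at the chosen values of $q$. Let $\Xi$ be the product, over $z\in Z_0$, of one such numerator and of all the $A_i$ and $B_j$. With $(\delta_i)$ the standard basis of $\CC^m$, the expression \eqref{eq:minor} is the value of the bilinear form $\omega$ at the vectors $\delta_i/A_i-\delta_1/A_1$ and $\delta_j/B_j-\delta_1/B_1$, which satisfy the two linear equations. Thus, if $\Xi(s)\neq0$, each $z$ excludes only a proper subspace of $\{\alpha:\sum\alpha_iA_i(s)=0\}$. Any $\alpha$ outside these finitely many subspaces admits all the required $\beta^z$.

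Suppose now that \eqref{eq:minor} fails. Since $\Omega_{ii}=0$, we have
\begin{equation}\label{eq:cob}
\Omega_{ij}=\theta_j-\theta_i\qquad\text{for all }i,j,\qquad\text{where }\theta_j=\Omega_{1j}.
\end{equation}
We show in three steps that $f$ is a single commutator.

\emph{Step 1: a common factor.} For each class $C$, the sets $L_1(\sigma)$, $\sigma\in C$, form a maximal chain of subsets of $\{2,\dots,m\}$. So if $B_1$ and all its first derivatives in $s$ vanished at $s=\one$, every $c_\sigma$ would be zero. Choose $i$ with
\[
\omega_{i1}(\one)=\frac{\partial B_1}{\partial s_i}(\one)\ne0 .
\]
Let $Q\in\CC[q,s]$ be an irreducible factor of $B_1$ which vanishes identically at $s=\one$. It must involve $s_i$. Hence $Q$ divides neither $\omega_{i1}$ nor $B_i$, the latter being free of $s_i$. By \eqref{eq:cob},
\[
\omega_{i1}A_1B_i=-\omega_{1i}A_iB_1 ,
\]
and so $Q$ divides $A_1$ as well as $B_1$.

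\emph{Step 2: a partition of the variables.} Let $V$ be the set of $k$ such that $s_k$ occurs in $Q$, and let $U=[m]\setminus V$. Then $V\neq\emptyset$ and $1\in U$. For degree reasons, $A_1/Q$ and $B_1/Q$ share no variable with $Q$. The monomials of $A_1$ are therefore exactly the products of a monomial of $Q$ and a monomial of $A_1/Q$, and similarly for $B_1$.

Suppose that a monomial $\mu$ of $Q$ contains $s_k$ but not $s_l$, where $k,l\in V$. Write $q_*$ for the parameter attached to $\{k,l\}$. A monomial of $B_1$ containing $s_k$ but not $s_l$ comes from a word of the shape $\cdots k\cdots1\cdots l\cdots$. A monomial of $A_1$ of this kind comes from a word of the shape $\cdots l\cdots1\cdots k\cdots$. The exponents of $q_*$ for these two shapes are different. Since $\mu$ extends to monomials of both $A_1$ and $B_1$, the variable $q_*$ does not occur in $Q$, and $f$ contains words of both shapes. A word of the second shape gives a monomial of $B_1$, and hence a monomial $\mu'$ of $Q$, containing $s_l$ but not $s_k$. If $\nu$ is a monomial of $B_1/Q$, then $\mu\nu$ and $\mu'\nu$ are monomials of $B_1$ which come from different shapes and have the same exponent of $q_*$. This is a contradiction.

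It follows that $Q=Q_0(q)+Q_1(q)s^V$. As $Q$ vanishes at $s=\one$, the polynomial $s^V-1$ divides $A_1$, and hence it divides each $P_1^C(\one,s)$. The quotient is free of the $s_k$ with $k\in V$. The exponent sets of $P_1^C(\one,s)$ form a chain. If $s^S$ and $s^{S'}$ occur in the quotient, then $S'$ is comparable with $S\cup V$, which forces $S'\subset S$; by symmetry, $S=S'$. So each class occurring in $f$ contributes exactly two words, with opposite coefficients and with $R_1=S\cup V$ and $R_1=S$. In other words,
\[
f=\sum_{u,v}c_{uv}\,[x_u,x_v],
\]
where $u$ and $v$ run over the orderings of $U$ and $V$. Since $z\in Z_0$, we also get $z^V=z^U=1$.

\emph{Step 3: the matrix $(c_{uv})$ has rank one.} Let $q''$ be the collection of parameters with both indices in $V$, and let $q'$ consist of the others. Then $q^{uv}=q'_uq''_v$, where the monomial $q'_u$ depends only on $u$ and determines $u$, and the same holds for $q''_v$ and $v$. For a function $\phi$ of $(u,v)$, put
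\[
\langle\phi\rangle=\sum_{u,v}c_{uv}\,q'_uq''_v\,\phi(u,v).
\]
If $i,j$ both lie in $U$ or both lie in $V$, the contributions of $uv$ and $vu$ to $\omega_{ij}$ cancel. By \eqref{eq:cob}, $\theta$ is constant on $U$ and on $V$. For $i\in U$ and $j\in V$,
\begin{gather*}
A_i=(s^V-1)\langle s^{R_i(u)}\rangle,\qquad B_j=(s^U-1)\langle(zs)^{L_j(v)}\rangle,\\
\omega_{ij}=\langle s^{R_i(u)}(zs)^{L_j(v)}\rangle .
\end{gather*}
Consequently the rational function
\[
\frac{\langle s^{R_i(u)}(zs)^{L_j(v)}\rangle}{\langle s^{R_i(u)}\rangle\,\langle(zs)^{L_j(v)}\rangle}
\]
is the same for all $(i,j)\in U\times V$. It involves neither $s_i$ nor $s_j$, so it does not depend on $s$ at all. Setting $s_k=1$ for $k\in U$ shows that it equals $1/\langle1\rangle$. Comparing coefficients in $s$, we find that
\begin{equation}\label{eq:indep}
\langle1\rangle\langle\phi\psi\rangle=\langle\phi\rangle\langle\psi\rangle
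\end{equation}
whenever $\phi$ is a function of one set $R_i(u)$ and $\psi$ is a function of one set $L_j(v)$. By bilinearity, \eqref{eq:indep} extends to linear combinations of such functions.

The exponent of each variable in $q'_u$ or $q''_v$ is such a combination. This is immediate unless both indices $k,l$ lie in $U$. In that case, let $[k\prec l]$ be the indicator that $k$ precedes $l$ in $u$. The indicator that $k$ precedes $l$ in the rotated word is then $[1\prec k]+[k\prec l]+[l\prec1]-1$. Thus \eqref{eq:indep} says that the polynomial $F(q',q'')=\langle1\rangle$ satisfies $F\,\partial'\partial''F=\partial'F\,\partial''F$ for every partial derivative $\partial'$ in $q'$ and $\partial''$ in $q''$. Locally, $\log F$ is then the sum of a function of $q'$ and a function of $q''$. So $F$ is the product of a polynomial in $q'$ and a polynomial in $q''$. This means that $c_{uv}=g_uh_v$ for some scalars $g_u,h_v$, and $f=[\sum_ug_ux_u,\sum_vh_vx_v]$, contrary to the hypothesis.
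\end{proof}

\section{Regular tuples and block gluing}\label{sec:regular}

In this section $f$ is a sum of commutators but not a single commutator, and the ideals $\I_j$ are doubling. We fix $\HH_n,N_n,t_n,\tau_n,\rho$ as in Lemma~\ref{lem:stair}, with $M$ from Lemma~\ref{lem:sep}. Note that $1\le t_n^S/t_{n+1}^S\le\rho$ for every $S\subset[m]$.

\subsection{Weighted spaces}
Put $\W=\CC^6\otimes\V$. For an operator $X$ on $\HH\otimes\W$, let $X_{nk}$ be its blocks relative to the \emph{levels} $\HH_n\otimes\W$. Let $\Pi_n$ be the projection onto the sum of the levels $0,\dots,n$. For $S\subset[m]$, let $\mathcal E_S$ be the Banach space of operators with finite norm
\[
\|X\|_S=\sum_{d\in\mathbb Z}(4\rho^2)^{|d|}\sup_{n-k=d}\frac{\|X_{nk}\|}{t^S_{\min(n,k)}} .
\]
Then
\begin{equation}\label{eq:entry}
\|X_{nk}\|\le(4\rho)^{-|n-k|}\,t^S_{\max(n,k)}\,\|X\|_S ,
\end{equation}
so $\mathcal E_{\{j\}}\subset\I_j$ by \eqref{eq:member}.

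Let $\mathcal X_j$ be the closed subspace of $\mathcal E_{\{j\}}$ consisting of the operators $\sum_{z\in Z}X^z\otimes D_z\gamma_j$, where $X^z$ acts on $\HH\otimes\CC^6$. Put $\mathcal X=\prod_j\mathcal X_j$, with the maximum norm. Let $\mathcal Y$ be the Banach space of operators $H=\sum_{z\in Z}H^z\otimes D_z$ for which
\[
\|H\|_{\mathcal Y}=\|H\|_{[m]}+\max_{z\in Z_0}\,\sup_n\frac{|\tr(\Pi_nD_z^{-1}H)|}{N_n\tau_n}<\infty .
\]

\begin{lemma}\label{lem:spaces}
Let $X\in\mathcal E_S$ and $Y\in\mathcal E_{S'}$, where $S\cap S'=\emptyset$.
\begin{enumerate}
\item $\|XY\|_{S\cup S'}\le\|X\|_S\|Y\|_{S'}$.
\item If $S\cup S'=[m]$, then $|\tr(\Pi_n[X,Y])|\lesssim N_n\tau_n\|X\|_S\|Y\|_{S'}$.
\end{enumerate}
Moreover, $f$ is a bounded multilinear map from $\mathcal X$ to $\mathcal Y$.
\end{lemma}

\begin{proof}
Given $n,l,k$, put $h=\max\{\min(n,k)-l,0\}$. Then
\[
t^S_{\min(n,l)}\,t^{S'}_{\min(l,k)}\le\rho^h\,t^{S\cup S'}_{\min(n,k)},\qquad|n-l|+|l-k|\ge|n-k|+2h .
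\]
So (1) follows from the convolution inequality in $\ell^1(\mathbb Z)$. For (2), write
\[
\tr(\Pi_n[X,Y])=\sum_{k\le n<l}\tr(X_{kl}Y_{lk}-Y_{kl}X_{lk}).
\]
By \eqref{eq:entry}, each term has modulus at most $2(\dim\W)N_n\tau_n16^{k-l}\|X\|_S\|Y\|_{S'}$.

Now let $X=(X_1,\dots,X_m)\in\mathcal X$. Then $f(X)$ has the form $\sum_zH^z\otimes D_z$, and (1) bounds its norm in $\mathcal E_{[m]}$. Since $X_jD_z=z_jD_zX_j$, for $\sigma=u1v$ we have
\[
D_z^{-1}X_\sigma=z^{L_1(\sigma)}\bigl([X_u,D_z^{-1}X_1X_v]+D_z^{-1}X_{1vu}\bigr).
\]
The word $1vu$ depends only on the class of $\sigma$. If $z\in Z_0$, the last terms therefore cancel in $D_z^{-1}f(X)$, by Lemma~\ref{lem:symbol}(2). Part (2) bounds the remaining partial traces.
\end{proof}

\subsection{Flows on a graph}
A \emph{site} is a pair $\xi=(n,c)$ with $n\ge0$ and $c\in\{0,\dots,5\}$. We put $|\xi|=n$ and $\HH_\xi=\HH_n$, so that $\HH\otimes\CC^6=\bigoplus_\xi\HH_\xi$. Sites with $c\le3$ are \emph{sources}, and the others are \emph{sinks}. For each $n$ we draw the following edges $e\colon\eta\to\xi$, each carrying an isometry $U_e\colon\HH_\eta\to\HH_\xi$:
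\begin{itemize}
\item $(n,0)\to(n,4)$ and $(n,c)\to(n,5)$ for $0\le c\le3$, carrying the identity;
\item $(n,1)\to(n,4)$ and $(n,2)\to(n,4)$, carrying the unitaries of Lemma~\ref{lem:expander};
\item $(n,3)\to(n+1,4)$, carrying any isometry.
\end{itemize}
Every edge goes from a source to a sink, and no two edges have the same endpoints.

\begin{lemma}\label{lem:flow}
Suppose that $H_\xi\in\mathcal B(\HH_\xi)$ satisfy $\|H_\xi\|\lesssim\tau_{|\xi|}$ and $|\sum_{|\xi|\le n}\tr H_\xi|\lesssim N_n\tau_n$. Then for the edges $e\colon\eta\to\xi$ there are $J_e\in\mathcal B(\HH_\eta)$ with $\|J_e\|\lesssim\tau_{|\eta|}$ such that, at every site,
\[
H_\xi=\sum_{e\text{ into }\xi}U_eJ_eU_e^*-\sum_{e\text{ out of }\xi}J_e .
\]
\end{lemma}

\begin{proof}
Let $r_n=\sum_{|\xi|\le n}\tr H_\xi$, and put $J_e=-(r_n/N_n)I$ on the edge $(n,3)\to(n+1,4)$. After subtracting the contribution of these edges, the six matrices at level $n$ still have norm $O(\tau_n)$, and their sum has trace zero. By Lemma~\ref{lem:expander}, we can use the two expander edges to make this sum equal to zero. The five edges carrying the identity form a spanning tree of the level. Along this tree we can realize any six matrices with sum zero, each $J_e$ being a signed sum of some of them.
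\end{proof}

\subsection{A regular zero}
For $X\in\mathcal X$, let $\mathcal L_X\colon\mathcal X\to\mathcal Y$ be the derivative
\[
\mathcal L_X(W)=\sum_jf(X_1,\dots,X_{j-1},W_j,X_{j+1},\dots,X_m).
\]
Extending the terminology of \cite{LY}, we call $X$ \emph{regular} if $\mathcal L_X$ is surjective.

Attach to the site $\xi=(n,c)$ the scale $a_\xi=\kappa_ct_n$, where $\kappa_c\in(\mathbb Q\cap[1,2])^m$. For an edge $e\colon\eta\to\xi$, put $s_e=a_\eta/a_\xi$. The ratios $t_n/t_{n+1}$ take finitely many values, and hence so do the $s_e$. Since the admissible $\kappa_c$ are Zariski dense, we can choose them so that the six numbers $\kappa_c^{[m]}$ are distinct and $\Xi(s_e)\ne0$ for every edge. Let $\alpha_e$ and $\beta_e^z$ be the vectors given by Proposition~\ref{prop:flux}, chosen to depend only on $s_e$. For $\varepsilon\ge0$, define $X^\varepsilon\in\mathcal X$ by
\[
X_j^\varepsilon=\Bigl(\bigoplus_\xi a_{\xi,j}I_{\HH_\xi}+\varepsilon\sum_{e\colon\eta\to\xi}\alpha_{e,j}\,a_{\xi,j}\,U_e\Bigr)\otimes\gamma_j ,
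\]
where $U_e$ is placed in the block $(\xi,\eta)$.

\begin{lemma}\label{lem:diag}
Let $H=\sum_zH^z\otimes D_z\in\mathcal E_{[m]}$, and suppose that $H^z_{\xi\xi}=0$ for all $z\in Z_0$ and all sites $\xi$. Then $H=\mathcal L_{X^0}(W)$ for some $W\in\mathcal X$ whose blocks $(\xi,\eta)$ vanish wherever those of $H$ do.
\end{lemma}

\begin{proof}
By \eqref{eq:symbol}, we have to solve the independent equations
\[
\sum_jP_j(za_\xi,a_\eta)\,(W_j^z)_{\xi\eta}=H^z_{\xi\eta},
\]
where $\xi\ne\eta$ or $z\notin Z_0$. Let $n=\min(|\xi|,|\eta|)$ and $(a,b)=(za_\xi/t_n,a_\eta/t_n)$. Then
\[
P_j(za_\xi,a_\eta)=\frac{\tau_n}{t_{n,j}}P_j(a,b).
\]
It suffices to bound $\max_j|P_j(a,b)|$ away from zero, for then each equation can be solved using one index $j$, with the estimate required in $\mathcal X_j$.

If $\xi=\eta$ and $z\notin Z_0$, then $|P_1(a,b)|\ge|P_1(z,\one)|>0$. Consider the set of all points $(a,b)$ arising from $\xi\ne\eta$. Their coordinates lie in finitely many sets of the form $k\{0,1,M^{-1},M^{-2},\dots\}$ with $k\in\mathbb K$. Hence the closure of this set is a compact subset of $\mathbb K^{2m}$. One of the numbers $|a^{[m]}|,|b^{[m]}|$ equals some $\kappa_c^{[m]}\ge1$. The other either equals $\kappa_{c'}^{[m]}$ with $c'\ne c$, or is at most $2^m/M<1$. So $a^{[m]}\ne b^{[m]}$ throughout the closure. Lemma~\ref{lem:symbol}(1) and compactness give the lower bound.
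\end{proof}

\begin{proposition}\label{prop:regular}
For every $\varepsilon>0$, we have $f(X^\varepsilon)=0$, and $X^\varepsilon$ is regular.
\end{proposition}

\begin{proof}
The diagonal blocks of $f(X^\varepsilon)$ vanish because $\one\in Z_0$. The block belonging to an edge $e$ is a multiple of $\sum_i\alpha_{e,i}A_i(s_e)=0$. There are no other blocks, since the graph has no directed path of length two.

Give the block $(\xi,\eta)$ degree $1$ if $\xi$ is a sink and $\eta$ a source, degree $-1$ in the opposite case, and degree $0$ otherwise. The tuple $X^\varepsilon-X^0$ has degree $1$. So if $W$ has degree $d$, then $\mathcal L_{X^\varepsilon}(W)-\mathcal L_{X^0}(W)$ has only components of degree greater than $d$. We reduce a given $H\in\mathcal Y$ to zero by subtracting four elements of the range of $\mathcal L_{X^\varepsilon}$. By Lemma~\ref{lem:spaces}, each remainder is again in $\mathcal Y$.

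First, Lemma~\ref{lem:diag} removes the component of degree $-1$.

Next, for each $z\in Z_0$, the matrices $H^z_{\xi\xi}$ of the remainder satisfy the hypotheses of Lemma~\ref{lem:flow}. Let $J_e^z$ be the resulting operators, and put
\[
W_j=\frac1\varepsilon\sum_{z\in Z_0}\ \sum_{e\colon\eta\to\xi}\beta^z_{e,j}\,\frac{a_{\xi,j}}{a_\xi^{[m]}}\,J_e^zU_e^*\otimes D_z\gamma_j ,
\]
where $J_e^zU_e^*$ is placed in the block $(\eta,\xi)$. Then $W\in\mathcal X$ has degree $-1$, and $\mathcal L_{X^0}(W)=0$ because $\sum_j\beta^z_{e,j}B_j^z(s_e)=0$. A term in a diagonal block of $\mathcal L_{X^\varepsilon}(W)$ crosses one edge $e\colon\eta\to\xi$ twice, once through $X^\varepsilon$ and once through $W$. For each $z\in Z_0$, this edge contributes
\[
\sum_{i,j}\alpha_{e,i}\beta^z_{e,j}\,\omega^z_{ij}(s_e)\;U_eJ_e^zU_e^*\otimes D_z=U_eJ_e^zU_e^*\otimes D_z
\]
to the block $(\xi,\xi)$. By \eqref{eq:opposite}, it contributes $-J_e^z\otimes D_z$ to the block $(\eta,\eta)$. After subtracting $\mathcal L_{X^\varepsilon}(W)$, we therefore have $H^z_{\xi\xi}=0$ for all $z\in Z_0$ and all $\xi$, and there is still no component of degree $-1$.

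Two more applications of Lemma~\ref{lem:diag} remove the component of degree $0$ and then the component of degree $1$.
\end{proof}

\subsection{The off-diagonal equations}

\begin{lemma}\label{lem:glue}
There is $\varepsilon_0>0$ with the following property. Let $X,X'\in\mathcal X$ be within distance $\varepsilon_0$ of $X^0$. Let $T_{12},T_{21}$ be block tridiagonal operators on $\HH\otimes\W$ whose $(n,k)$ blocks have norm $O(\tau_{\max(n,k)})$. Then
\[
\begin{pmatrix}f(X)&T_{12}\\T_{21}&f(X')\end{pmatrix}\in f(\I_1,\dots,\I_m).
\]
\end{lemma}

\begin{proof}
Evaluate $f$ at the operators
\[
\begin{pmatrix}X_1&Y\\Y'&\lambda_1X_1'\end{pmatrix},\qquad
\begin{pmatrix}X_j&0\\0&\lambda_jX_j'\end{pmatrix}\quad(2\le j\le m).
\]
Since $\lambda^{[m]}=1$, the diagonal entries of the value are $f(X)$ and $f(X')$. Its upper right entry is
\[
\Phi(Y)=\sum_{\sigma=u1v}c_\sigma\lambda^{R_1(\sigma)}X_uYX_v' .
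\]
Consider the Banach spaces of block matrices with the norms
\[
|Y|_0=\sup_{n,k}\frac{2^{|n-k|}\|Y_{nk}\|}{t_{n,1}},\qquad
|H|_1=\sup_{n,k}\frac{2^{|n-k|}\|H_{nk}\|}{t_{n,1}\,\pi(t_n,t_k)} .
\]
The first space is contained in $\I_1$ by \eqref{eq:member}. The second contains $T_{12}$, because $t_{n,1}\pi(t_n,t_k)\ge\tau_{\max(n,k)}$. If $X=X'=X^0$, then $\Phi$ acts on the block $(\xi,\eta)$ as $\Gamma_{a_\xi,\lambda a_\eta}$. By Lemma~\ref{lem:sep}, it is then an isomorphism of the first space onto the second.

It remains to see that $\Phi$ depends continuously on $X$ and $X'$. Let $c_\sigma\ne0$, $A\in\mathcal E_{L_1(\sigma)}$ and $B\in\mathcal E_{R_1(\sigma)}$. We have
\[
t_{n',1}2^{-|n'-k'|}\le(2\rho)^{|n-n'|}\,2^{|k-k'|}\;t_{n,1}2^{-|n-k|}.
\]
Summing $A_{nn'}Y_{n'k'}B_{k'k}$ over $n',k'$ and using \eqref{eq:entry}, we obtain
\[
|AYB|_1\le9\,\|A\|_{L_1(\sigma)}\,|Y|_0\,\|B\|_{R_1(\sigma)} .
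\]
Together with Lemma~\ref{lem:spaces}(1), this proves the continuity. So $\Phi$ is an isomorphism when $\varepsilon_0$ is small, and we take $Y=\Phi^{-1}(T_{12})$. The equation for $Y'$ is solved in the same way, starting from $\Gamma_{\lambda a_\xi,a_\eta}$.
\end{proof}

\section{Main results}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(1)}]
The image is clearly contained in $\I$. Let $T\in\I$, put $E=e_0\otimes e_0^*$ on $\V$, and take $y$ from Lemma~\ref{lem:symbol}(3). If $T$ has finite rank, it is unitarily equivalent to $(T_0\otimes E)\oplus0$ for a matrix $T_0$, and
\[
T_0\otimes E=f(T_0\otimes y,I\otimes\gamma_2,\dots,I\otimes\gamma_m).
\]
Thus $T$ is a value of $f$ at finite-rank operators.

Suppose that $T$ has infinite rank. By Lemma~\ref{lem:prep}, we may assume that it has the form \eqref{eq:form} on two copies of $\HH\otimes\V$. Regard it as a finite matrix with entries in $\I$, and apply Lemma~\ref{lem:stair} to these entries. The underlying space becomes the direct sum of the spaces $\HH_n\otimes\V$, indexed by $\xi=(n,i)$ with $i\in\{1,2\}$ the number of the copy. Let $h(\xi)\in\{0,1,2,3\}$ encode $i$ and the parity of $n$. Put
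\[
a_\xi=\lambda^{h(\xi)}t_n,\qquad X_j=\bigoplus_\xi a_{\xi,j}I\otimes\gamma_j\in\I_j\quad(2\le j\le m).
\]
The equation $f(Y,X_2,\dots,X_m)=T$ splits into the equations $\Gamma_{a_\xi,a_\eta}(Y_{\xi\eta})=T_{\xi\eta}$.

Let $\xi=(n,i)$ and $\eta=(k,i')$. If $|n-k|>1$, take $Y_{\xi\eta}=0$. If $\xi=\eta$, take
\[
Y_{\xi\xi}=(a_{\xi,2}\cdots a_{\xi,m})^{-1}\,(T_i)_{nn}\otimes y .
\]
In all other cases $h(\xi)\ne h(\eta)$, and Lemma~\ref{lem:sep} gives a solution. Since $\pi(a_\xi,a_\eta)\ge\prod_{j\ge2}t_{\max(n,k),j}$, we always have $\|Y_{\xi\eta}\|\lesssim t_{\max(n,k),1}$. By \eqref{eq:member}, $Y\in\I_1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(2)}]
We only use that the ideals are doubling. The polynomial $f$ is a linear combination of commutators $[x_u,x_v]$ of words in complementary sets of letters. By \eqref{eq:DFWW}, its image is contained in $[\I,\BH]$.

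Conversely, let $T\in[\I,\BH]$. Let $E$ be the tensor product of a rank-one projection on $\CC^6$ with $e_0\otimes e_0^*$. By Lemma~\ref{lem:prep}, we may assume that $T$ has the form \eqref{eq:form}, where
\[
T_i=\sum_k[A_{ik},B_{ik}],\qquad A_{ik}\in\I,\quad B_{ik}\in\BH,
\]
and the sums are finite. Apply Lemma~\ref{lem:stair} to the operators $T_i$, $A_{ik}$, $B_{ik}$ and the matrix entries of $T_{12}$ and $T_{21}$. Form the spaces of Section~\ref{sec:regular} with the resulting decomposition. Then $A_{ik}\otimes E\in\mathcal E_{[m]}$ and $B_{ik}\otimes E\in\mathcal E_\emptyset$. Since $D_z^{-1}E=E$, Lemma~\ref{lem:spaces} and \eqref{eq:D} show that $T_i\otimes E\in\mathcal Y$.

Take $\varepsilon_0$ from Lemma~\ref{lem:glue}, and choose $\varepsilon>0$ so that $X^\varepsilon$ lies in the open ball of radius $\varepsilon_0$ about $X^0$. The theorem of Graves \cite{Graves} states that if a $C^1$ map between Banach spaces has surjective derivative at a point, then it maps every neighbourhood of that point onto a neighbourhood of its image. By Proposition~\ref{prop:regular}, the image of this ball under $f$ is a neighbourhood of $0$ in $\mathcal Y$. For small $\delta>0$, there are therefore $X,X'$ in the ball with
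\[
f(X)=\delta\,T_1\otimes E,\qquad f(X')=\delta\,T_2\otimes E .
\]
Lemma~\ref{lem:glue}, applied to $\delta T_{12}$ and $\delta T_{21}$, shows that $\delta T$ lies in $f(\I_1,\dots,\I_m)$. Hence so does $T$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:schatten}}]
We have $\KH^m=\KH$ and $\Sc_{p_1}\cdots\Sc_{p_m}=\Sc_r$. By \eqref{eq:PT} and \eqref{eq:DFWW}, the ideals $\KH$ and $\Sc_r$ with $r>1$ coincide with their commutator spaces. For $r\le1$, all operators in $[\Sc_r,\BH]$ have trace zero. Theorem~\ref{thm:main} therefore settles the cases $r_f=0$ and $r_f=1$.

We finish by induction on $m$. Let $f=[g,h]$, where $g$ and $h$ involve the variables indexed by $U$ and $V$. Put $p^{-1}=\sum_{j\in U}p_j^{-1}$ and $q^{-1}=\sum_{j\in V}p_j^{-1}$. By induction, $g$ and $h$ are surjective on $\KH$. Their variables are disjoint, so (B) shows that $f$ is surjective there. If $r>2$, then $p,q>2$. By induction the images of $g$ and $h$ are $\Sc_p$ and $\Sc_q$, and (C) shows that the image of $f$ is $\Sc_r$. If $r\le2$, then by (A) the image of $f$ contains no rank-one projection.
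\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:LK}}]
If $f$ is not a single commutator, apply Theorem~\ref{thm:main}. If $f=[g,h]$, take $\J=\Sc_{2m}$. By Theorem~\ref{thm:schatten}, the images of $g$ and $h$ on $\J$ are $\Sc_p$ and $\Sc_q$, where $p,q>2$ and $p^{-1}+q^{-1}=1/2$. The image of $f$ thus spans $[\Sc_p,\Sc_q]=\Sc_2$. By (A), it is a proper subset of $\Sc_2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(2) also identifies the image at the endpoint $r=1$. Kalton \cite{Kalton} proved that $T\in\Sc_1$ lies in $[\Sc_1,\BH]$ exactly when its eigenvalues, listed with multiplicity in order of decreasing modulus and followed by zeros if necessary, satisfy
\[
\sum_{n\ge1}\frac{|\lambda_1(T)+\dots+\lambda_n(T)|}{n}<\infty .
\]
For instance, the standard polynomial $\sum_\sigma\operatorname{sgn}(\sigma)x_\sigma$ of even degree $m\ge4$ is a sum of commutators. It is not a single commutator, since each class carries more than two nonzero coefficients. Its values on $\Sc_m$ are therefore exactly the trace-class operators satisfying Kalton's condition. We do not know whether the doubling hypothesis in the proof of Theorem~\ref{thm:main}(2) can be removed.
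\end{remark}

\end{document}
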